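\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Height distributions near the Edwards-Wilkinson point of competitive one-dimensional growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading non-Gaussian part of the height distribution near the probability $p_c$ at which the Kardar-Parisi-Zhang (KPZ) nonlinearity of a competitive growth model changes sign. For a class of random mixtures of two smooth monotone rules, with weak noise $\epsilon$ and a flat substrate, we prove that the skewness is the sum of a term proportional to $(p_c-p)t^{1/4}$ and a term proportional to $t^{-1/4}$, and we calculate both amplitudes. The second term survives at $p_c$. The result holds before the KPZ crossover, for times up to any power of $1/\epsilon$. It reveals a time scale $t_*\sim|p-p_c|^{-2}$, much shorter than the crossover time $t_c\sim|p-p_c|^{-4}$. At $t_*$ the skewness changes sign on one side of $p_c$, while on the other side its modulus has a minimum of order $|p-p_c|^{1/2}$. For this class of models, this answers a question on the Gaussian regime raised by the simulations of Oliveira [Phys. Rev. E \textbf{87}, 034401 (2013)]. The extension to the discrete RSOS-BD model simulated there remains a conjecture.
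\end{abstract}

\maketitle

The large-scale fluctuations of a growing interface depend on very few features of its microscopic rules. In one dimension, the reference description is the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}
\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\sqrt D\,\xi ,
\label{kpz}
\end{equation}
where $\xi$ is a unit white noise. For $\lambda=0$ it reduces to the Edwards-Wilkinson (EW) equation \cite{EW}, whose height distribution (HD) is Gaussian, with width $w\sim t^{1/4}$. For $\lambda\ne0$ and flat initial data, the width eventually grows as $t^{1/3}$ and the HD approaches the GOE Tracy-Widom law \cite{PS,CLD}. The change occurs at a time $t_c\sim\nu^5/(D^2\lambda^4)$.

Competitive models allow one to tune $\lambda$ through zero. In the RSOS-BD model \cite{SM}, each deposition follows the restricted solid-on-solid rule ($\lambda<0$) with probability $p$ and the ballistic rule ($\lambda>0$) otherwise. De Assis \textit{et al.} \cite{Assis} reported a loss of KPZ scaling in an interval around $p_c\approx0.83$. With longer simulations, Oliveira \cite{Oliveira} found instead a slow approach to KPZ behavior for $p\ne p_c$. He also noticed that the EW stage of the roughness had no Gaussian counterpart in the HDs, and that the modulus of the skewness had a minimum on only one side of $p_c$. Whether a Gaussian stage appears still closer to $p_c$ was left open.

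The available theory covers part of this problem. Gueudr\'e \textit{et al.} \cite{Gueudre} showed that the skewness of Eq.~(\ref{kpz}) grows as $\lambda t^{1/4}$ at short times, but this vanishes identically at $\lambda=0$. Hairer and Quastel \cite{HQ} derived Eq.~(\ref{kpz}) from more general growth equations and showed how higher powers of the slope renormalize $\lambda$. Adhikari and Chatterjee \cite{AC} treated lattice rules with noise amplitude $\epsilon$ at times of order $\epsilon^{-4}$, obtaining the KPZ equation, or the EW equation when the quadratic coefficient vanishes (see also Ref.~\cite{LLWZ}). These limit theorems do not resolve the small non-Gaussian terms that compete near $p_c$. Here we calculate those terms and bound all errors, for times up to any power of $1/\epsilon$. To our knowledge, the resulting $t^{-1/4}$ law and the time scale $t_*$ are new.

The models are defined as follows. Fix $0<\nu<1/2$, and write $u=[h(x+1)-h(x-1)]/2$ and $d=h(x+1)+h(x-1)-2h(x)$ for the local slope and curvature. Starting from $h_0\equiv0$ on $\mathbb Z$, the heights evolve by
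\begin{equation}
h_{t+1}(x)=h_t(x)+\nu d+\Phi_{\sigma(t,x)}(u,d)+\epsilon\,\xi(t,x),
\label{model}
\end{equation}
with $u$ and $d$ evaluated at $(t,x)$. The $\xi(t,x)$ are standard Gaussian variables, $\sigma(t,x)$ equals $R$ with probability $p$ and $B$ otherwise, and all these variables are independent. We assume that:

\textit{i}) $\Phi_R$ and $\Phi_B$ are smooth and even in $u$, and their derivatives of each positive order are bounded;

\textit{ii}) the right side of Eq.~(\ref{model}) is nondecreasing in each of the three heights;

\textit{iii}) the Taylor series of $\Phi_\sigma$ begins with $a_\sigma q$, where $q=(u^2+q'd^2)/2$ is common to both rules and $a_R<0<a_B$.

\noindent We set
\[
\alpha=a_B-a_R,\qquad p_0=a_B/\alpha,\qquad \bar\Phi=p_0\Phi_R+(1-p_0)\Phi_B,\qquad b=\partial_u^4\bar\Phi(0,0).
\]
Thus $\bar\Phi$ has no quadratic term. An example is the noiseless update
\[
h(x)\to\beta^{-1}\ln\big[\nu e^{\beta h(x-1)}+(1-2\nu)e^{\beta h(x)}+\nu e^{\beta h(x+1)}\big].
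\]
For $\beta=\beta_B>0$ it is a smoothed maximum, analogous to ballistic sticking. For $\beta=\beta_R<0$ it is a smoothed minimum, analogous to the RSOS constraint. Here $a_\sigma=2\nu\beta_\sigma$ and $b=2\nu(1-6\nu)(1-p_0)\beta_B(\beta_B^2-\beta_R^2)$, which is generically nonzero.

Let $\kappa_j$ be the $j$th cumulant of $h_t(0)$ and $S_j=\kappa_j/\kappa_2^{j/2}$, so that $w^2=\kappa_2$ and $S_3$ is the skewness. The amplitudes involve three positive numbers. With $Z$ a standard Gaussian variable and $\mathcal N$ its distribution function, define
\begin{gather}
J_i(\tau)=\Big\langle\Big[\mathcal N(Z)-\mathcal N\Big(Z\sqrt{\tfrac{1-\tau}{1+\tau}}\Big)\Big]^i\Big\rangle,\nonumber\\
I_0=\int_0^1J_2\,d\tau,\qquad I_1=\int_0^1\frac{J_2}{\sqrt\tau}\,d\tau,\qquad I_2=\int_0^1J_4\,d\tau .
\label{I}
\end{gather}
The Gaussian quadrant formula gives $2\pi J_2=\frac\pi6-2\arcsin\frac{\sqrt{1-\tau}}2+\arcsin\frac{1-\tau}2$. Hence $I_0=(\pi-3)/(3\pi)$, and termwise integration of the arcsine series gives $I_1\approx0.0175$.

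\medskip\noindent\textbf{Theorem.} \textit{Fix an integer $N\ge5$ and $0<\zeta\le1$. For small $\epsilon$ there is a probability $p_c=p_0+O(\epsilon^2)$ with the following properties. Put}
\[
\lambda=\alpha(p_c-p),\qquad A=\frac{\epsilon^2}{2\nu},\qquad \eta=\epsilon|p-p_c|\,t^{1/4},\qquad \mathcal R=\eta+\epsilon^3t^{-1/4}.
\]
\textit{Uniformly for $1\le t\le\epsilon^{-N}$ and $\eta\le\epsilon^\zeta$, and for every $\delta>0$,}
\begin{equation}
\kappa_2=\kappa_2^{EW}\big[1+O\big(t^\delta(\epsilon^2+\eta^2)\big)\big],\qquad
S_j=O\big(t^\delta(\eta+\epsilon^2t^{-1/4})\big)\quad(3\le j\le N),
\label{gauss}
\end{equation}
\textit{where $\kappa_2^{EW}\simeq A\sqrt{2\nu t/\pi}$ is the variance for $\Phi_R=\Phi_B=0$. Uniformly in the same range, as $\epsilon\to0$ and $t\to\infty$,}
\begin{align}
\kappa_3&=3A^2\Big[I_0\,\lambda t-I_1\,bA\sqrt{\frac{t}{32\pi\nu}}\,\Big]+o(\kappa_2^{3/2}\mathcal R),\label{k3}\\
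\kappa_5&=5I_2\,bA^4\,t+o(\kappa_2^{5/2}\mathcal R).\label{k5}
\end{align}

Since $\eta$ is of order $(t/t_c)^{1/4}$, the condition on $\eta$ means that $t$ is smaller than $t_c$ by an arbitrarily small power of $\epsilon$. The first term of Eq.~(\ref{k3}) agrees with Eq.~(19) of Ref.~\cite{Gueudre}. The second has a simple origin. A flat substrate starts without slope fluctuations, and the slope variance reaches its stationary value with a deficit of order $t^{-1/2}$. The quartic term converts this deficit into a transient quadratic nonlinearity, which no choice of $p$ can cancel at all times.

Several consequences follow when $b\neq0$. At $p=p_c$, both $S_3$ and $S_5$ decay as $t^{-1/4}$, and
\begin{equation}
\frac{\kappa_5}{\kappa_2\kappa_3}\to-\frac{20\pi}{3}\frac{I_2}{I_1},
\label{ratio}
\end{equation}
whatever the two rules are. Away from $p_c$, the two terms of Eq.~(\ref{k3}) balance at
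\begin{equation}
t_*=\frac1{32\pi\nu}\Big(\frac{I_1bA}{I_0\lambda}\Big)^2 .
\end{equation}
For $\epsilon^{N/2}\le|p-p_c|=o(\epsilon^2)$, this time is large and lies in the range of the theorem. Then, for $t/t_*$ in any compact subset of $(0,\infty)$,
\begin{equation}
\frac{S_3}{S_*}=\frac12\Big[\operatorname{sgn}(\lambda)\Big(\frac t{t_*}\Big)^{1/4}-\operatorname{sgn}(b)\Big(\frac{t_*}t\Big)^{1/4}\Big]+o(1),\qquad
S_*=\frac{3A}{2\nu}\sqrt{\pi I_0I_1|\lambda b|}.
\label{scaling}
\end{equation}
So $|S_3|$ has a minimum $S_*$ when $\lambda b<0$, while $S_3$ changes sign when $\lambda b>0$. Such a zero of the skewness is displaced from $p_c$ by an amount proportional to $t^{-1/2}$, and $\kappa_5$ does not vanish there. In fact, Eqs.~(\ref{k3}) and (\ref{k5}) show that $|S_3|+|S_5|$ is of the exact order $\mathcal R$, and $\mathcal R\ge2\epsilon^2|p-p_c|^{1/2}$.

We now prove the theorem. The plan is to bound every order of a renormalized expansion, to compare the expansion with the true surface by monotonicity, and to evaluate its leading terms. The first step adapts Polchinski's flow equation \cite{Polchinski}, in the form developed by Duch for cumulants of an effective force \cite{Duch}, with test-function norms of the kind used in Ref.~\cite{BS}. Below, $\delta>0$ is arbitrarily small and may change from line to line. Constants in $\lesssim$ may depend on $\delta$, on the rules and on the orders considered, but not on $p$, $\epsilon$, the time or the length scale.

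Write $z=(t,x)$, $\|z\|=|t|^{1/2}+|x|$, $H=h/\epsilon$ and $\nabla H(t,x)=H(t,x+1)-H(t,x)$. Let $P=1+\nu\Delta$, where $\Delta$ is the lattice Laplacian. Put $G(t,x)=P^{t-1}(x)$ for $t\ge1$, and $G=0$ otherwise. Since $u$ and $d$ are the mean and the difference of two adjacent gradients, we regard $\Phi_\sigma$ as a local function of a gradient field $\phi$. With $\hat\sigma=\mathbf 1_{\sigma=R}-p$, Eq.~(\ref{model}) becomes $H=G*g$, where $g=f(\nabla H)$ and
\begin{equation}
f(\phi)=\mathbf 1_{t\ge0}\Big\{\xi+\epsilon^{-1}\big[\Phi_B+(p+\hat\sigma)(\Phi_R-\Phi_B)\big](\epsilon\phi)\Big\}.
\label{force}
\end{equation}
In this formula we substitute $p=p_0+\mu+\sum_{i\ge1}c_i\epsilon^{2i}$ and expand in $\epsilon$ and $\mu$ as formal variables. The law of $\hat\sigma$ is not expanded, so the constants $c_i$, chosen below, may depend on $p$. The coefficient of $\epsilon^n\mu^m$ in $H(z)$ is a polynomial in finitely many noise variables, and it vanishes unless $m\le n$.

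In order to separate the scales, take a smooth function $\varrho$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $\ell\ge1$ define $G_\ell=G\,\varrho(t/\ell^2)\varrho(|x|/\ell)$ and $K_\ell=\nabla G_\ell$, so that $G_1=0$. A dot will denote $\ell\,\partial_\ell$. By the standard Gaussian estimates for a lazy random walk, a difference of $G$ of order $i$ in space and $i'$ in time is $O[(1+\|z\|)^{-1-i-2i'}]$. Therefore
\begin{equation}
|\dot G_\ell|\lesssim\ell^{-1},\qquad|\dot K_\ell|\lesssim\ell^{-2},\qquad
|\dot K_\ell(z)-\dot K_\ell(z')|\lesssim\ell^{-3}\|z-z'\|,\qquad\sum_x\dot K_\ell(t,x)=0 .
\label{kernel}
\end{equation}
These kernels are supported in $t\ge1$, $\|z\|\le3\ell$.

Let $g_\ell[\phi]$ solve $g_\ell=f(\phi+K_\ell*g_\ell)$, which is an explicit recursion in time. Then
\[
\dot g_\ell=\sum_y(\dot K_\ell*g_\ell)(y)\,\frac{\partial g_\ell}{\partial\phi(y)},
\]
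because both sides solve the same linear recursion. Fix $z_0=(T,0)$, let $Q_\ell$ be either $G_\ell$ or $K_\ell$, and consider the generating function of cumulants
\[
W_\ell=\ln\Big\langle\exp\sum_z\big[\psi(z)+\theta\,Q_\ell(z_0-z)\big]\,g_\ell[\phi](z)\Big\rangle .
\]
Differentiation gives
\begin{equation}
\dot W=\sum_{y,z}\dot K_\ell(y-z)\left[\frac{\partial^2W}{\partial\phi(y)\partial\psi(z)}+\frac{\partial W}{\partial\phi(y)}\frac{\partial W}{\partial\psi(z)}\right]
+\theta\sum_z\dot Q_\ell(z_0-z)\frac{\partial W}{\partial\psi(z)} .
\label{flow}
\end{equation}
Here we used causality: $g_\ell(z)$ does not depend on $\phi(y)$ when $y$ is later than $z$.

We also allow finitely many copies of the system, driven by the same noise, each with its own $\epsilon,\mu,\phi,\psi,\theta$. The exponent in $W_\ell$ and the right side of Eq.~(\ref{flow}) are then summed over the copies. Copy indices are suppressed, and all orders below are total orders.

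Call a \textit{vertex} the kernel $W(z_1,\dots,z_r;y_1,\dots,y_k)$ that multiplies $\theta^j\psi^r\phi^k\epsilon^n\mu^m$ in $W_\ell$. It has $j+r+k$ legs. Vertices have three elementary properties.

(a) The order-$n$ coefficient of $g_\ell(z)$ has degree at most $2n$ in $\phi$, and it depends only on variables within distance $O(\ell)$ of $z$. Hence $k\le2n$. Since cumulants of independent groups vanish, all arguments of a vertex, together with $z_0$ if $j\ge1$, lie within distance $O(\ell)$ of each other. Also, $j+r\ge1$.

(b) Reversing the signs of $\epsilon$, $\xi$ and $\phi$ reverses the sign of $g_\ell$. Hence a vertex vanishes unless $n\equiv j+r+k$ modulo $2$.

(c) A vertex with $j=0$ and $r=1$ involves only one copy. Its sum $\Lambda_\ell(z)=\sum_{y_1,\dots,y_k}W(z;y_1,\dots,y_k)$ is a Taylor coefficient of $\langle g_\ell(z)\rangle$ at constant $\phi$. This sum is independent of $x$, and it vanishes for odd $k$ by reflection symmetry. For $t\ge C\ell^2$, with $C$ depending on the order, it takes a constant value $\bar\Lambda_\ell$. In particular, the last identity in Eq.~(\ref{kernel}) removes the vertex with a single $\psi$ leg from the product term of Eq.~(\ref{flow}).

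To measure vertices, consider test functions $\Theta(z_1,\dots,z_r;y_1,\dots,y_k)$. We write $\|\Theta\|_\ell\le1$ if, for every subset $I\subseteq\{1,\dots,k\}$, the mixed difference of $\Theta$ in the variables $y_i$, $i\in I$, is bounded by $\prod_{i\in I}\|y_i-y_i'\|/\ell$. The empty subset gives $|\Theta|\le1$. No regularity in the $z_i$ is required. Define
\begin{equation}
|W|_\ell=\ell^{-3r/2-k/2}\sup_{\|\Theta\|_\ell\le1}\Big|\sum W\,\Theta\Big| .
\label{norm}
\end{equation}
When $j=0$, the supremum is restricted to functions that vanish unless $z_1$ lies in an $\ell$-box, meaning any one space-time box of size $\ell^2\times\ell$.

\medskip\noindent\textbf{Lemma.} \textit{For a vertex with at least two legs, put $e=-1/2$ if $m=0$ and $j+r+k\ge3$, and $e=m/2$ otherwise. There are polynomials $c_i(p)$ such that, for all $\ell\ge1$,}
\begin{equation}
|W_\ell|_\ell\lesssim
\begin{cases}
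\ell^{\,e+\delta},&j=0,\\
\ell^{\,j/2+e+\delta},&j\ge1,\ Q_\ell=G_\ell,\\
\ell^{\,m/2+\delta},&j\ge1,\ Q_\ell=K_\ell .
\end{cases}
\label{lemma}
\end{equation}

\noindent\textit{Proof.} We use induction on increasing $n$, then increasing $j$, then decreasing $k$. Only earlier vertices occur on the right side of Eq.~(\ref{flow}). Indeed, its first term involves $k+1$ and its last term involves $j-1$. In the product term, the first factor has a $\phi$ leg and thus has positive order. If it has order $n$, the second factor has no $\phi$ leg, so the first has $k+1$ of them.

We first show that $|\dot W_\ell|_\ell$ obeys Eq.~(\ref{lemma}). The test norm of a product is bounded by a constant times the product of the norms. By Eq.~(\ref{kernel}), $\dot K_\ell(y-z)$ has test norm $O(\ell^{-3/2}\ell^{-1/2})$, which matches the weights in Eq.~(\ref{norm}) of the two legs that it removes. So the first term of Eq.~(\ref{flow}) is bounded by the norm of its vertex. The product term is bounded by the product of two norms, as one sees by summing over the arguments of one vertex at a time. By (a), only $O(1)$ boxes are involved. The last term gains a factor $\ell^{1/2}$ for $\dot G_\ell$ and $\ell^{-1/2}$ for $\dot K_\ell$.

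The exponents add as required. In the only delicate case, $m=0$ with at least three legs, (c) shows that both factors of a product have at least two legs. One of them then has at least three and supplies $e=-1/2$.

Next we integrate, using $W_\ell=W_1+\int_1^\ell\dot W_{\ell'}\,d\ell'/\ell'$. The vertices of $W_1$ are bounded, have finite range and vanish for $j\ge1$. They are treated like an increment at $\ell'=1$. A test function at scale $\ell$ is also one at scale $\ell'\le\ell$, and an $\ell$-box is covered by $O[(\ell/\ell')^3]$ $\ell'$-boxes. Thus
\begin{equation}
|\dot W_{\ell'}|_\ell\lesssim(\ell'/\ell)^\gamma\,|\dot W_{\ell'}|_{\ell'},
\label{rescale}
\end{equation}
with $\gamma=0$ for $j\ge1$ and $\gamma=3r/2+k/2-3$ for $j=0$. For $j\ge1$ the exponents in Eq.~(\ref{lemma}) are positive, so integration proves the claim. For $j=0$ it proves the claim whenever $\gamma+e\ge0$. This covers all cases except $r=1$ with $k=1,2,3$.

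In these cases, write $\Theta=\Theta(z;z,\dots,z)+\Theta'$. On the support of $\dot W_{\ell'}$ we may multiply $\Theta'$ by Lipschitz cutoffs in the variables $\|y_i-z\|/\ell'$. The result has norm $O(\ell'/\ell)$ at scale $\ell'$. Hence $\Theta'$ obeys Eq.~(\ref{rescale}) with $\gamma+1=(k-1)/2$ in place of $\gamma$, and $\gamma+1+e\ge0$ in all three cases. The remaining part is $\sum_z\Theta(z;z,\dots,z)\dot\Lambda_{\ell'}(z)$, which vanishes for $k=1,3$ by (c).

For $k=2$, testing with the sign of $\dot\Lambda_{\ell'}(z)$ shows that the sum of $|\dot\Lambda_{\ell'}|$ over an $\ell'$-box is $O(\ell'^{\,5/2+e+\delta})$. In particular,
\begin{equation}
|\dot{\bar\Lambda}_{\ell'}|\lesssim\ell'^{\,e-1/2+\delta}.
\label{bulk}
\end{equation}
The difference $\dot\Lambda_{\ell'}(z)-\mathbf 1_{t\ge0}\dot{\bar\Lambda}_{\ell'}$ is supported in the initial layer $0\le t\le C\ell'^2$. An $\ell$-box meets only $O(\ell/\ell')$ $\ell'$-boxes of this layer. This difference therefore contributes $O[(\ell'/\ell)^{3/2}\ell'^{\,e+\delta}]$ to the norm, and its integral is $O(\ell^{e+\delta})$.

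What remains is the constant part, of norm $O(\ell^{1/2}|\bar\Lambda_\ell|)$. For $m\ge1$, integration of Eq.~(\ref{bulk}) from $1$ to $\ell$ gives the required bound. For $m=0$, the right side of Eq.~(\ref{bulk}) is $\ell'^{\,-1+\delta}$, so $\bar\Lambda_\ell$ has a limit. By (b), only odd orders $n=2i+1$ occur. For $n=1$ the vertex vanishes by the definition of $p_0$.

For $i\ge1$, the constant $c_i$ first appears at order $2i+1$, through the term $-\alpha c_iq$ of $f$. It shifts $\bar\Lambda_1$ by a nonzero multiple of $c_i$. It does not affect $\dot{\bar\Lambda}$, whose inputs of the same order have $k=3$. We choose $c_i$ so that $\bar\Lambda_\infty=0$. Integrating Eq.~(\ref{bulk}) from $\ell$ to infinity then gives $|\bar\Lambda_\ell|\lesssim\ell^{-1+\delta}$, as required. The integrand is a polynomial in $p$ of bounded degree, and the integral converges uniformly in $p$. Hence $c_i$ is a polynomial. \hfill$\square$

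\medskip
We can now remove the cutoff. Take $\ell=2T^{1/2+\delta}$ and $\phi=\psi=0$. For times up to $T$, the kernel $G-G_\ell$ is smaller than any power of $1/T$. Each coefficient of the expansion is a sum of $T^{O(1)}$ products of kernels, so replacing $G_\ell$ by $G$ causes a negligible change. Denoting coefficients by square brackets, we obtain, for $j\ge2$ and every finite $s$,
\begin{equation}
\big|[\epsilon^n\mu^m]\,\kappa_j(H(z_0))\big|\lesssim T^{j/4+e/2+\delta},\qquad
\big\|[\epsilon^n\mu^m]\,\nabla H(z_0)\big\|_{L^s}\lesssim T^{m/4+\delta}.
\label{coeff}
\end{equation}
For the second bound, use $j$ copies and extract the coefficient of $\theta\epsilon^n\mu^m$ in each of them. The lemma bounds the $j$th cumulant of $[\epsilon^n\mu^m]\nabla H$ by $T^{jm/4+\delta}$, and its mean is zero by translation invariance.

It is still necessary to relate this formal expansion to the actual surface. Fix a large integer $M$, give $\epsilon$ its actual value and set
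\[
\mu=p-p_0-\sum_{2i\le M}c_i(p)\,\epsilon^{2i}.
\]
For small $\epsilon$, this function of $p$ has a unique zero $p_c=p_0+O(\epsilon^2)$ in $[0,1]$, and $\mu=(p-p_c)[1+O(\epsilon^2)]$. Let $H_n$ be the coefficient of $\epsilon^n$ in $H$, and put $\tilde H=\sum_{n\le M}\epsilon^nH_n$. Let $\omega=\epsilon+\eta$, with $\eta$ evaluated at time $T$. Since $m\le n$, Eq.~(\ref{coeff}) gives $\|\epsilon^n\nabla H_n\|_{L^s}\lesssim T^\delta\omega^n$ at all times up to $T$. The coefficients $g_n$ of $g$ are polynomials in these gradients and in the noise, and $H_n=G*g_n$. Hence $\|\epsilon^nH_n\|_{L^s}\lesssim T^{1+\delta}\omega^n$.

By assumption \textit{i}), the function $\epsilon^{-1}\Phi_\sigma(\epsilon\phi)$ is smooth in $(\epsilon,\phi)$, with derivatives growing at most polynomially in $\phi$. Multiply $\epsilon$ by an auxiliary variable in $[0,1]$, at fixed $\mu$, and apply Taylor's formula in that variable to $f(\nabla\tilde H)$. The terms up to order $M$ reproduce the recursion for $\tilde H$. Each term of the remainder is a product of factors $\epsilon$ and $\epsilon^n\nabla H_n$ of total order at least $M+1$, times a polynomially bounded function. Therefore $\tilde H$ satisfies the exact recursion for $H$ up to a residual $\mathcal E$ with $\|\mathcal E(z)\|_{L^s}\lesssim T^\delta\omega^{M+1}$.

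Each update is monotone and commutes with the addition of constants, so it cannot increase the maximal difference between two surfaces. It follows that
\[
|H(z_0)-\tilde H(z_0)|\le\sum_{t<T}\max_{|x|\le T}|\mathcal E(t,x)|,\qquad
\|H(z_0)-\tilde H(z_0)\|_{L^s}\lesssim T^3\omega^{M+1}.
\]
By multilinearity and H\"older's inequality, $\kappa_j(H(z_0))$ equals its series truncated at $n=M$, up to $O(T^{3j}\omega^{M+1})$. We have $T\le\epsilon^{-N}$ and $\omega\le2\epsilon^\zeta$. We may thus choose $M$ so that this error is $O(\epsilon^{N+4})$ for all $j\le N$, which is negligible in the theorem.

The order zero is the Gaussian field $X=G*\xi$. The coefficient of $\epsilon\mu^0$ in any cumulant vanishes, because $\langle H_1|\xi\rangle=0$ at $\mu=0$. Together with (b) and Eq.~(\ref{coeff}), this proves Eq.~(\ref{gauss}). For $j=3,5$, only odd $n$ occur. The terms other than $\epsilon\mu$ and $\epsilon^3\mu^0$ contribute
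\[
O\big[T^\delta(\eta\,\omega^2+\epsilon^5T^{-1/4})\big]=o(\mathcal R)
\]
to $S_j$, when $\delta$ is small enough.

Finally, we evaluate these two coefficients. From now on, $u$ and $d$ are the slope and curvature of $X$. At a given point they are independent, by reflection symmetry. Let $V_t$ and $V'_t$ be their variances. With $\hat P=1-4\nu\sin^2(k/2)$, Fourier transformation gives
\begin{equation}
V_\infty-V_t=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\sin^2k\;\hat P^{2t}}{1-\hat P^2}\simeq\frac1{2\nu\sqrt{8\pi\nu t}},\qquad V'_\infty-V'_t=O(t^{-3/2}).
\label{deficit}
\end{equation}
For $t<T$ we have $\langle X(z_0)X(z)\rangle=\sum_{i=0}^{t-1}P^{T-t+2i}(x)$. The covariances $C_u(z)=\langle X(z_0)u(z)\rangle$ and $C_d(z)=\langle X(z_0)d(z)\rangle$ therefore satisfy
\[
|C_u|\lesssim1+\ln\frac T{T-t},\qquad|C_d|\lesssim(T-t)^{-1/2}.
\]
Set $t=\tau T$ and $x=Z\sqrt{2\nu(T-t)}$. By the local limit theorem, $2\nu C_u$ tends to $\mathcal N(Z\sqrt{(1-\tau)/(1+\tau)})-\mathcal N(Z)$, while $G(z_0-z)$ gives $Z$ a standard Gaussian weight. Thus
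\begin{equation}
\sum_xG(z_0-z)\,C_u(z)^i\to(2\nu)^{-i}J_i(\tau)\qquad(i=2,4).
\label{Jlim}
\end{equation}
The logarithmic bound on $C_u$ permits dominated convergence in the sums over $t$ below. By Gaussian integration by parts, the joint cumulant of a polynomial $F(u,d)$ with $i\ge1$ copies of $X(z_0)$ is
\begin{equation}
\big\langle(C_u\partial_u+C_d\partial_d)^iF\big\rangle .
\label{ibp}
\end{equation}

At order $\epsilon\mu$ the force is $-\alpha q$. By Eq.~(\ref{ibp}), it does not contribute to the fifth cumulant. Since $\sum_zG(z_0-z)C_d^2=O(\ln T)$, its contribution to the third is
\begin{equation}
[\epsilon\mu]\,\kappa_3(H)=-3\alpha\sum_zG(z_0-z)(C_u^2+q'C_d^2)=-\frac{3\alpha I_0}{(2\nu)^2}\,T+o(T).
\label{first}
\end{equation}

At order $\epsilon^3$ we set $\mu=0$ and condition on $\xi$. The first-order force is $g_1=-\alpha\hat\sigma q$. Each $\hat\sigma(z)$ is centered and independent of $\xi$ and of the earlier choices. Consequently $\langle g_3|\xi\rangle=F(u,d)$, where $F$ is $-\alpha c_1q$ plus the quartic Taylor term of $\bar\Phi$. The same calculation for $g_\ell$ at constant $\phi$ shows that the condition $\bar\Lambda_\infty=0$ reads $\langle\partial_u^2F\rangle=0$, with the variances $V_\infty$ and $V'_\infty$. At time $t$ we therefore have
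\begin{equation}
\langle\partial_u^2F\rangle=-\frac b2(V_\infty-V_t)+O(t^{-3/2}),\qquad\partial_u^4F=b .
\label{F}
\end{equation}

The coefficient $[\epsilon^3\mu^0]\kappa_j(H)$ consists of joint cumulants of copies of $X(z_0)$ with $H_3$, with the pair $(H_1,H_2)$, or with three copies of $H_1$. For $j=3,5$, the last two kinds are $O(\ln^3T)$. To see this, use the law of total cumulance and $\langle H_1|\xi\rangle=0$, so that only the joint conditional cumulant of the pair or triple remains.

For the pair, this is $\sum_zG(z_0-z)^2$ times a polynomial in $(u,d)$. That polynomial is proportional to $q$ times the cubic term of $\Phi_R-\Phi_B$, so it is odd in $d$. Eq.~(\ref{ibp}) then supplies at least one factor $C_d$, and $\sum_xG^2|C_d|\lesssim(T-t)^{-1}$. For the triple, the conditional cumulant is $\sum_zG(z_0-z)^3$ times a polynomial, and $\sum_xG^3\lesssim(T-t)^{-1}$. In both cases there are at most two further factors $C_u$, which gives the stated bound.

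In the cumulant containing $H_3$, the terms involving $C_d$ contain $C_d^2$, because $F$ is even in $d$. They are also $O(\ln^3T)$. Hence
\[
[\epsilon^3\mu^0]\,\kappa_j(H)=j\sum_zG(z_0-z)\,C_u^{\,j-1}\langle\partial_u^{\,j-1}F\rangle+O(\ln^3T).
\]
Inserting Eqs.~(\ref{deficit}), (\ref{Jlim}) and (\ref{F}), we find
\begin{equation}
[\epsilon^3\mu^0]\,\kappa_3(H)=-\frac{3bI_1}{(2\nu)^3}\sqrt{\frac T{32\pi\nu}}+o(\sqrt T),\qquad
[\epsilon^3\mu^0]\,\kappa_5(H)=\frac{5bI_2}{(2\nu)^4}\,T+o(T).
\label{third}
\end{equation}
Since $h=\epsilon H$ and $-\alpha\mu=\lambda[1+O(\epsilon^2)]$, Eqs.~(\ref{first}) and (\ref{third}) give Eqs.~(\ref{k3}) and (\ref{k5}). This completes the proof.

In conclusion, we have obtained the leading corrections to the Gaussian HD near the EW point of a class of competitive models. A Gaussian stage does exist, but when $b\ne0$ its accuracy in the third and fifth cumulants improves only as $|p-p_c|^{1/2}$. The skewness departs from zero at first order in $(t/t_c)^{1/4}$, whereas the width departs from its EW value at second order. Even at $p_c$, the lack of up-down symmetry leaves a skewness that decays only as $t^{-1/4}$.

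The proof requires smooth rules, weak noise and times polynomial in $1/\epsilon$, and it does not reach the GOE regime. For the discrete RSOS-BD model we conjecture that Eqs.~(\ref{k3})--(\ref{scaling}) hold for $1\ll t\ll t_c$. There, $\lambda$ and $b$ should be the second and fourth tilt derivatives of the growth velocity, and $\nu$ and $A=D/2\nu$ should take their large-scale values. The one-sided minimum seen in Ref.~\cite{Oliveira} has the qualitative form of Eq.~(\ref{scaling}), although faster-decaying corrections may also matter at the times simulated. The ratio in Eq.~(\ref{ratio}) offers a test with no adjustable parameter.

\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
\bibitem{EW} S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A \textbf{381}, 17 (1982).
\bibitem{PS} M. Pr\"ahofer and H. Spohn, Phys. Rev. Lett. \textbf{84}, 4882 (2000).
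\bibitem{CLD} P. Calabrese and P. Le Doussal, Phys. Rev. Lett. \textbf{106}, 250603 (2011).
\bibitem{SM} T. J. da Silva and J. G. Moreira, \textit{Kinetic roughening model with opposite Kardar-Parisi-Zhang nonlinearities}, arXiv:cond-mat/0012095.
\bibitem{Assis} T. A. de Assis \textit{et al.}, Phys. Rev. E \textbf{86}, 051607 (2012).
\bibitem{Oliveira} T. J. Oliveira, Phys. Rev. E \textbf{87}, 034401 (2013), arXiv:1303.1050.
\bibitem{Gueudre} T. Gueudr\'e, P. Le Doussal, A. Rosso, A. Henry, and P. Calabrese, \textit{Short time growth of a KPZ interface with flat initial conditions}, arXiv:1207.7305.
\bibitem{HQ} M. Hairer and J. Quastel, \textit{A class of growth models rescaling to KPZ}, arXiv:1512.07845.
\bibitem{AC} A. Adhikari and S. Chatterjee, \textit{An invariance principle for the 1D KPZ equation}, arXiv:2208.02492.
\bibitem{LLWZ} D.-Z. Liu, F. Luo, T. Wu, and Y. Zong, \textit{Subcritical limits of a 1D KPZ growth surface with finite moments}, arXiv:2609.08308.
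\bibitem{Polchinski} J. Polchinski, Nucl. Phys. B \textbf{231}, 269 (1984).
\bibitem{Duch} P. Duch, \textit{Flow equation approach to singular stochastic PDEs}, arXiv:2109.11380.
\bibitem{BS} D. C. Brydges and G. Slade, J. Stat. Phys. \textbf{159}, 421 (2015).
\end{thebibliography}
\end{document}
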